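\documentclass[10pt, a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{prf}{\noindent {\it Proof} \ }{\hfill $\Box$\medskip}
\newcommand{\p}{\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title{On Compatible Pairs of Scalar Hamiltonian Operators}
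\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the pencils of compatible Hamiltonian differential operators in one dependent variable, of arbitrary order, up to local contact transformations. Apart from the quasiconstant, KdV and Harry Dym pencils, each of them is the reciprocal transform of a plane in one of seven explicit spaces of operators. The list contains local pencils of orders 9 and 11 that come from the Fordy--Gibbons, Sawada--Kotera and Kaup--Kupershmidt hierarchies. Every pencil of order greater than 11 is linearizable.
\end{abstract}

\section{Introduction}
A scalar bihamiltonian structure, the notion by which Magri \cite{Ma} and Gelfand and Dorfman \cite{GD} explained the integrability of the KdV equation, is a two-dimensional complex vector space of differential operators
\begin{equation}
H=\sum_{j=0}^N h_j(x,u,u_1,u_2,\dots)D^j,\qquad D=\frac{\p}{\p x}+\sum_{i\ge0}u_{i+1}\frac{\p}{\p u_i},\quad u_0=u,
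\end{equation}
all of which are Hamiltonian. This means that
\begin{enumerate}
\item $H$ is skew-adjoint;
\item the bracket $\{\mathcal F,\mathcal G\}=\int\frac{\delta\mathcal F}{\delta u}H\frac{\delta\mathcal G}{\delta u}\,dx$ satisfies the Jacobi identity.
\end{enumerate}
We call such a space a \emph{pencil}. Its order is the largest order $N=2n+1$ of its members. Two pencils are equivalent if they are related by a contact transformation $(x,u,u_1)\mapsto(\tilde x,\tilde u,\tilde u_1)$, which acts by
\begin{equation}\label{contact}
d\tilde u-\tilde u_1d\tilde x=\rho\,(du-u_1dx),\qquad \tilde H=\rho\circ H\circ\rho D(\tilde x).
\end{equation}
All functions are holomorphic and depend on finitely many variables. All statements are local near a generic point, so we pass to smaller open sets without comment.

Hamiltonian operators of orders 1, 3 and 5 were classified in \cite{AV,Mo,Ol,C1}, and compatible pairs of these orders were studied in \cite{GD,Ol,C2}. De Sole, Kac and Wakimoto \cite{DKW} carried the computations for single operators up to order 13 and found the infinite compatible family $D^2(u^{-1}D)^{N-3}D$. They also raised, in the form of a conjecture, the problem of classifying all scalar bihamiltonian equations. Vodov\'a \cite{Vo} showed that the substitution $x=w$, $u=1/w_y$ brings their family to constant coefficients. To our knowledge the pencils have not been classified without a bound on the order.

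The purpose of this paper is to give such a classification. We borrow the idea from Xu and Zhang \cite{XZ}, who showed that the inversion symmetry of the WDVV equations acts on the principal hierarchy by a reciprocal transformation and on its tau function by a Legendre transformation. If $u=\Phi_{xx}$, with $\Phi$ in the role of $\log\tau$, their formulae read, up to signs,
\begin{equation}\label{recip}
dy=u\,dx,\quad \hat\Phi=x\Phi_x-\Phi,\quad w:=\hat\Phi_y=x,\quad \p:=\p_y=u^{-1}D .
\end{equation}
Put $w_i=\p^iw$, so that $w_1=1/u$. To a pseudodifferential operator $J$ in the variables $y,w$ we attach its \emph{reciprocal transform}
\begin{equation}
\hat J=D\circ u\circ J\circ D .
\end{equation}
This operation removes nonlocal terms of the form $a\,\p^{-1}w_1$ and $w_1\p^{-1}a$. We shall see that it produces all pencils except the obvious ones.

For a polynomial $c(w)$ of degree at most two we put
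\begin{equation}
F_c=\p^3+c\,\p+\tfrac12c'w_1-\tfrac12c''w_1\p^{-1}w_1,\qquad E=F_{-4w},\quad F=F_{-w^2},
\end{equation}
and we define
\begin{align*}
\A_{FG}&=(\p-2w)(\p-w)\p(\p+w)(\p+2w),\qquad \A_{SK}=(\p^2-w)\p(\p^2-w),\\
\A_{KK}&=\p^5-20w\p^3-30w_1\p^2+(64w^2-18w_2)\p+64ww_1-4w_3 .
\end{align*}
Our main result, Theorem \ref{main}, states that up to equivalence the pencils are exactly the following. Angle brackets denote linear spans.
\begin{enumerate}
\item Type 1: the quasiconstant pencils, whose coefficients depend only on $x$.
\item Type 2: the KdV pencil $\spn{D,\,D^3+2uD+u_1}$ and the Harry Dym pencil $\spn{D^3,\,2uD+u_1}$.
\item Type 3: the reciprocal transforms of the two-dimensional subspaces of one of the spaces below.
\end{enumerate}
\[
\begin{array}{lll}
\text{space}&\text{hierarchy}&\text{orders of }\hat J\\ \hline
\cS_1=\spn{\p,\p^3,\p^5,\dots}&\text{linear}&3,5,7,\dots\\
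\cS_2=\spn{F_c:\ \deg c\le2}&\text{Gardner, Harry Dym}&3,5\\
\cS_3=\spn{\p,\,F,\,F\p^{-1}F}&\text{modified KdV}&3,5,7\\
\cS_4=\spn{\p(\p^{-1}E)^k:\ 0\le k\le3}&\text{KdV}&3,5,7,9\\
\cS_5=\spn{\p,\,\p(\p+w)\p^{-1}\A_{FG}\p^{-1}(\p-w)\p}&\text{Fordy--Gibbons}&3,9\\
\cS_6=\spn{E,\,E\p^{-1}\A_{SK}\p^{-1}E}&\text{Sawada--Kotera}&5,11\\
\cS_7=\spn{E,\,E\p^{-1}\A_{KK}\p^{-1}E}&\text{Kaup--Kupershmidt}&5,11
\end{array}
\]
The hierarchies in the table and their nonlocal Hamiltonian operators are classical \cite{FG,FO,MN}, and the link between the terms $w_1\p^{-1}w_1$ and reciprocal transformations is known from \cite{LZ}. The point of the theorem is that the list is complete. From the earlier classifications we use only the following fact \cite{AV,Mo,Ol}:
\begin{equation}\label{low}
\parbox{0.84\textwidth}{a Hamiltonian operator of order 1 is equivalent to $D$, and one of order 3 is equivalent to $D^3+\kappa(2uD+u_1)$ for some $\kappa\in\C$.}
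\end{equation}

In Sec.~\ref{s2} and Sec.~\ref{s3} we attach a Lie algebra to a Hamiltonian operator and use it to find normal coordinates. In Sec.~\ref{s4} we apply the transformation \eqref{recip} and show that these coordinates are common to the members of a pencil. The resulting operators are computed in Sec.~\ref{s5}, and the classification is completed in Sec.~\ref{s6}.

\section{The Lie algebra of a Hamiltonian operator}\label{s2}
Fix a Hamiltonian operator $H$ of order $N=2n+1\ge3$. The construction below is a version of the cotangent Lie algebroid of a Poisson structure. Let $\K$ be the field of meromorphic functions of $x,u,u_1,\dots$, and let $\Omega$ be the exterior algebra over $\K$ generated by $dx$ and $\theta=\theta_0,\theta_1,\dots$, with $D\theta_i=\theta_{i+1}$. The Schouten bracket with the bivector of $H$ is an odd derivation $Q$ that commutes with $D$ and satisfies
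\[
Qx=0,\qquad Qu=H\theta,\qquad Q^2=0,
\]
see \cite{Ge}. The form $Q\theta$ is quadratic in the $\theta_i$. It is determined by $Q(H\theta)=0$, because $H$ is injective on such forms. The differential $d=dx\wedge D+Q$ extends the de Rham differential if we set $du_i=u_{i+1}dx+D^iH\theta$.

The $\K$-dual $\fX$ of the space of one-forms acts on $\K$ by $c(f)=df(c)$, and Cartan's formula turns it into a Lie algebra. We regard $D$ as the element of $\fX$ with $dx(D)=1$, $\theta_i(D)=0$, and we write $c'=[D,c]$. Then
\begin{equation}\label{shift}
\theta_i(c')=D\,\theta_i(c)-\theta_{i+1}(c).
\end{equation}
For $j<N$ let $\V_j\subset\fX$ be the annihilator of $\theta_0,\dots,\theta_{N-j-1}$, and put $\V_j=\fX$ for $j\ge N$. All $\V_j$ contain $D$. By \eqref{shift}, $\ad D$ induces isomorphisms of lines $\V_j/\V_{j-1}\to\V_{j+1}/\V_j$ for $j<N$.

The elements that act trivially on $\K$ form an ideal $\fG$ of dimension $N$, with coordinates $\theta_0,\dots,\theta_{N-1}$. We put $V_j=\V_j\cap\fG$ and $\nabla=\ad D|_{\fG}$. Lagrange's identity
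\[
\xi H\eta+\eta H\xi=D\sum_{a+b<N}b_{ab}\,D^a\xi\,D^b\eta,\qquad b_{a,N-1-a}=(-1)^ah_N,
\]
defines a nondegenerate symmetric form $B=\sum b_{ab}\theta_a\otimes\theta_b$ on $\fG$, and $V_j^\perp=V_{N-j}$. Let $v\in V_1$ be the vector with $B(v,\cdot)=\theta$; thus $\theta_{N-1}(v)=1/h_N$.

The transformation \eqref{contact} replaces $\theta$ by $\theta/(\rho D\tilde x)$ and $D$ by a multiple. By the uniqueness of $Q\theta$ it changes none of $\fX$, $\V_j$, $\fG$, $B$, and it replaces $v$ by $v/(\rho D\tilde x)$.

\begin{lem}\label{inv}
The form $B$ is invariant under $\fX$, and
\begin{equation}\label{Hv}
\sum_jh_j\nabla^jv=0,\qquad h_N=1/B(v,\nabla^{N-1}v).
\end{equation}
\end{lem}
\begin{prf}
The elements of $\fX$ that preserve $B$ form a subalgebra and a $\K$-subspace. It contains $D$, by Lagrange's identity and because $H\theta$ vanishes on $\fG$. For $j\ll0$ it contains every $c\in\V_j$ with $dx(c)=0$, since such a $c$ annihilates the $b_{ab}$ and the $d\theta_i$ with $i<N$. These elements and $D$ generate $\fX$. Now \eqref{shift} gives $B(\nabla^iv,\cdot)=\theta_i$ on $\fG$ for all $i$, and \eqref{Hv} follows.
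\end{prf}

The last step of the next proof is an algebraic counterpart of the theorem of Day and Zelenko \cite{DZ} on rank two distributions which are not Goursat. We do not use that theorem.

\begin{prop}\label{flag}
We have $[\V_a,\V_b]\subset\V_{b+1}$ for $a\le b\le2n-a$. There is a linear form $\gamma:\V_{n-1}\to\K$ with $\gamma(D)=1$ such that, for $c\in\V_a$, the element $c-\gamma(c)D$ preserves $\V_b$ whenever $a<b\le2n-a$.
\end{prop}
\begin{prf}
Denote by $(G_j)$ the inclusion $[\V_j,\V_j]\subset\V_{j+1}$. If $Q\theta$ involves only $\theta_a\theta_b$ with $a+b\le m$, and $j\le N-m$, then $d\theta_i$ vanishes on $\V_j$ for $i\le N-j-2$. So $(G_j)$ holds for $j\ll0$.

Let $j\le n$ and assume $(G_i)$ for all $i\le j$. We claim that the proposition holds with $j$ in place of $n$. For $c\in\V_a$, $a<j$, define $\gamma(c)$ by
\begin{equation}\label{gam}
[c,z]\equiv\gamma(c)z'\pmod{\V_b},\qquad z\in\V_b,
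\end{equation}
with $b=a+1$. The identity $[c,z']=[c,z]'-[c',z]$ and induction on $b-a$ extend \eqref{gam} to $a<b\le2j-a$. In particular $\gamma(c)$ does not depend on $a$, and the claim follows.

It remains to deduce $(G_{j+1})$ when $j<n$. Starting from a sufficiently negative index, choose generators $e_i$ of $\V_i/\V_{i-1}$ with $e_{i+1}=e_i'$, and put $P=[e_j,e_{j+1}]$. By the claim, $[\V_{j+1},\V_{j+1}]\subset\V_{j+2}+\K P$. Suppose that $P\in\V_r\setminus\V_{r-1}$ with $r\ge j+3$. Set $\bar e_a=e_a-\gamma(e_a)D$ for $a<j$ and $\bar e_j=e_j$. The same identity gives, by descending induction on $a\le j$,
\begin{equation}\label{two}
[\bar e_a,e_b]\equiv\begin{cases}(-1)^{j-a}P,&a+b=2j+1,\\ (-1)^{j-a}(j+1-a)P',&a+b=2j+2,\end{cases}\pmod{\V_b}.
\end{equation}

We first show that $\theta(P)=0$, that is, $r<N$. If $j\ge1$, we may for this purpose take $e_j\in V_j$. Then $\theta(P)=B([v,e_j],e_{j+1})$, which vanishes because $V_{j+1}$ is isotropic. If $j\le0$, then by \eqref{two} and the claim $P$ is a multiple of $[e_{2j},v]$ modulo $\V_2$. Here $B(v,[e_{2j},v])=0$ by Lemma \ref{inv}, because $B(v,v)=0$.

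Now take $a=2j+2-r<j$. The element $\bar e_a$ preserves $\V_{j+1}$ and $\V_{r-2}$. Hence $[\bar e_a,P]\in[\V_{j+1},\V_{j+1}]\subset\V_r$. On the other hand, \eqref{two} shows that $[\bar e_a,\V_{r-1}]\subset\V_r$ and that $[\bar e_a,e_r]$ is a nonzero multiple of $P'$ modulo $\V_r$. Since $r<N$, we have $P'\notin\V_r$. So $[\bar e_a,P]\notin\V_r$, a contradiction.
\end{prf}

\section{Normal coordinates}\label{s3}
Let $\sigma$ be a derivation of a Lie algebra and let $e_a=\sigma^{a-1}e_1$. Suppose that $[e_i,e_{i+1}]=0$ for $i<k$, and put $P=[e_k,e_{k+1}]$. Induction on $|b-a|$ gives
\begin{equation}\label{first}
[e_a,e_b]=\begin{cases}0,&a+b\le2k,\\ (-1)^{k-a}P,&a+b=2k+1,\\ (-1)^{k-a}(k+1-a)\sigma P,&a+b=2k+2.\end{cases}
\end{equation}

\begin{lem}\label{abel}
Let a Lie algebra in characteristic zero have a basis $e_1,\dots,e_l$, $l\ge4$, and put $e_a=0$ for all other $a$. Suppose that $\sigma:e_a\mapsto e_{a+1}$ $(a\ge1)$ is a derivation and that $[e_a,e_b]\in\spn{e_{a+b-\omega}}$ for an integer $\omega\ge2$. Then the algebra is abelian.
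\end{lem}
\begin{prf}
Otherwise take the least $k$ with $P\ne0$. Then $P$ is a multiple of $e_r$, $r=2k+1-\omega$, and $[e_\omega,e_r]=\pm P$. So $e_\omega=\sigma e_{\omega-1}$ is not ad-nilpotent, and the algebra is not solvable. Its radical is $\sigma$-stable, hence spanned by the $e_a$ with $a$ beyond some index. On the semisimple quotient $\sigma$ is inner with a one-dimensional kernel. So the quotient has dimension three, which forces $\omega=2$.

Thus $\spn{e_1,e_2,e_3}\cong\fsl_2$ and $[e_1,e_2]=ce_1$ with $c\ne0$. The vector $[e_1,e_4]$ lies in the radical and in $\spn{e_3}$, so it is zero. Applying $\sigma$ repeatedly to $[e_1,e_2]=ce_1$, we get $[e_2,e_3]=ce_3$ and $[e_2,e_4]=ce_4$. Then $e_4$ is a lowest weight vector of positive weight, which is impossible.
\end{prf}

Let $\g$ be a complex Lie algebra of dimension $N$ with a nondegenerate invariant symmetric form $B$, and put $\phi(a,b,c)=B([a,b],c)$. For a function $v(x)\in\g$ put $\nabla=D+u\ad v$, and assume that
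\begin{equation}\label{iso}
B(\nabla^iv,\nabla^iv)=0\quad(i<n),\qquad B(\nabla^nv,\nabla^nv)\ne0.
\end{equation}
Then $B(\nabla^iv,\nabla^jv)$ is zero for $i+j<2n$ and nonzero for $i+j=2n$. So $v,\dots,\nabla^{N-1}v$ is a basis, and \eqref{Hv} defines an operator, which we denote by $H_v$.

\begin{lem}\label{conv}
The operator $H_v$ is Hamiltonian, and $H_v^{-1}=B(v,\nabla^{-1}\circ v)$.
\end{lem}
\begin{prf}
Define $\chi_\xi$ by $B(\nabla^iv,\chi_\xi)=D^i\xi$ for $i<N$. Then $\nabla\chi_\xi=(H_v\xi)v$, which gives the formula for $H_v^{-1}$. Also $\xi H_v\eta=B(\chi_\xi,\nabla\chi_\eta)$, so $H_v$ is skew-adjoint. Vary $u$ with $\xi,\eta$ fixed. Since $B(v,\delta\chi_\xi)=B(v,\delta\chi_\eta)=0$, we obtain
\[
\int\xi\,\delta H_v\,\eta\,dx=-\int\delta u\;\phi(v,\chi_\xi,\chi_\eta)\,dx .
\]
For $\delta u=H_v\zeta$ the cyclic sum over $\xi,\eta,\zeta$ equals $-\int D\phi(\chi_\zeta,\chi_\xi,\chi_\eta)\,dx=0$. This is the Jacobi identity.
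\end{prf}

Let $N\ge5$. For $X,Y\in\g$ put $V_2=\spn{X,Y}$ and $V_{j+1}=V_j+[V_2,V_j]$. We call the triple $(\g,X,Y)$ \emph{admissible} if $X,Y$ generate $\g$ and
\begin{enumerate}
\item[(A1)] $\dim V_j=j$ and $V_j^\perp=V_{N-j}$ for $2\le j\le N-2$;
\item[(A2)] $[Y,V_j]\subset V_j$ for $3\le j\le N-3$;
\item[(A3)] $[V_a,V_b]\subset V_{b+1}$ for $2\le a\le b\le2n-a$, and for some $\mu\in\C$ the element $[Y,X]-\mu X$ preserves $V_j$ for $4\le j\le N-4$.
\end{enumerate}

\begin{prop}\label{normal}
A Hamiltonian operator of order $N\ge5$ is equivalent to a quasiconstant operator, or to $H_v$ with $v=X+xY$ for an admissible triple.
\end{prop}
\begin{prf}
The space $\V_0$ is complementary to $\fG$, so its elements are identified with the vector fields on the jet space. Under this identification $\V_{-1}$ is the kernel of $du-u_1dx$. For $j=0,1$ the space $C_j=\V_{j-1}\cap\ker\gamma$ consists of the elements of $\V_j$ that preserve $\V_j$, so it is a subalgebra. On $\V_i$ with $i\ll0$ we have $\gamma=dx$, so $\gamma$ is a one-form in finitely many variables.

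By the Frobenius theorem, $C_1=\ker d\tilde x$ and $C_0=\ker d\tilde x\cap\ker d\tilde u$ for some functions $\tilde x,\tilde u$. Since $du-u_1dx$ is a combination of $d\tilde x$ and $d\tilde u$, these functions define a contact transformation. We perform it and drop the tildes.

Let $\delta_i\in C_1$ correspond to $\p/\p u_i$. These elements commute and preserve all $V_b$. By \eqref{shift},
\[
[\delta_{i+1},D]=\delta_i,\qquad[\delta_0,D]=v ,
\]
and hence $[\delta_i,v]=0$ for $i\ge1$. Only finitely many $\delta_i$ act nontrivially on the basis of $\fG$ dual to $\theta_0,\dots,\theta_{N-1}$. So $\fG$ has a basis annihilated by all $\delta_i$, and in it $v=f(x,u)v_0(x)$. After replacing $u$ by $\int f\,du$ we have $v=v(x)$. The commutation relations now give $\nabla=D+u\ad v+A(x)$, and an $x$-dependent change of basis removes $A$. Then $D$ preserves the bracket and $B$, so both are constant in this basis. Thus $\fG=\g\otimes\K$ and $H=H_v$. The spaces $V_b$ depend only on $x$.

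Suppose that $\gamma(v)=0$. Then $\ad v$ preserves all $V_b$, by Proposition \ref{flag} and duality. Applying $\nabla$ we get $[V_a,V_b]\subset V_{a+b-1}$. If $\fG$ is not abelian, let $\omega\ge1$ be maximal with $[V_a,V_b]\subset V_{a+b-\omega}$ for all $a,b$. The associated graded algebra is not abelian and has the derivation induced by $\nabla$. So $\omega=1$ by Lemma \ref{abel}.

In this graded algebra write $[e_1,e_b]=\lambda_be_b$. Then $[e_2,e_b]=(\lambda_b-\lambda_{b+1})e_{b+1}$, so each difference $\lambda_{b+1}-\lambda_b$ is $0$ or $\lambda_2$. We have $\lambda_1=0$, and $\lambda_N=0$ because $[v,\fG]\subset v^\perp$. Hence all $\lambda_b$ vanish, and $e_1$ and its derivatives are central. This contradiction shows that $\g$ is abelian, so $H$ is quasiconstant.

Suppose that $\gamma(v)\ne0$. Then $D+(u-1/\gamma(v))\ad v$ preserves $V_2,\dots,V_{N-2}$, while $\ad v$ does not preserve $V_2$. So $u-1/\gamma(v)$ depends only on $x$. After shifting $u$ by this function and changing the basis again, the spaces $V_2,\dots,V_{N-2}$ are constant. Choose a basis $X,Y$ of $V_2$, with $[Y,V_3]\subset V_3$ if $N\ge7$, and write $v=f(x)(X+\tilde x(x)Y)$. In the coordinates $\tilde x$ and $\tilde u=uf/\tilde x'$ we have $v=X+\tilde xY$. The triple is admissible by Proposition \ref{flag}.
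\end{prf}

We call the coordinates provided by \eqref{low} and by Proposition \ref{normal} \emph{normal coordinates} of the operator.

\section{Action of the reciprocal transformation}\label{s4}
For $v=X+xY$ the transformation \eqref{recip} turns the connection form $uv\,dx$ into $X\,dy+Y\,d\hat\Phi$. So $\nabla$ becomes the Lax operator $\p+\ad(X+wY)$. We put $M=N-2$, $\deg w_i=i$ and $\deg\p=1$.

\begin{lem}\label{J}
For an admissible triple we have $H_v=\hat J$, where
\begin{equation}\label{Jinv}
J^{-1}=-B\bigl(Y,(\p+\ad v)^{-1}Y\bigr),\qquad v=X+wY.
\end{equation}
After rescaling $B$, the operator $J$ is the sum of $\p^M$ and terms of degree less than $M$ and order at most $M-2$. Its coefficients are polynomials in $w,w_1,\dots$. The substitution $\p=t$, $w_1=w_2=\dots=0$ takes $J$ to
\begin{equation}\label{R}
R(w,t)=t^{-2}\det(t-\ad v).
\end{equation}
\end{lem}
\begin{prf}
Since $\nabla v=Y$ and $V_2$ is isotropic, Lemma \ref{conv} gives $DH_v^{-1}D=-B(Y,\nabla^{-1}Y)$. This is \eqref{Jinv}. Expand it in powers of $\ad v$. The term with $l$ factors has degree $-l-1$, and by (A1) it vanishes for $l<M-1$. For $l=M-1$ only $\ad_X^{M-1}$ contributes, by (A2), and it gives a nonzero constant times $\p^{-M}$. The coefficient of $\p^{M-1}$ in $J$ vanishes by skew-adjointness.

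For constant $w$, the function $B(Y,(t+\ad v)^{-1}Y)$ can be computed in the $M$-dimensional space $v^\perp/\spn v$. It has order $t^{-M}$ at infinity, so it is a constant divided by the characteristic polynomial of $\ad v$ on this space.
\end{prf}

A term of degree $k$ in $J$ contributes to $\hat J$ a term that is homogeneous of degree $1-k$ in $u,u_1,\dots$. So the lowest homogeneous component of $\hat J$ is $D^2(u^{-1}D)^{N-3}D$. The rest has order at most $N-2$, and its coefficient of $D^{N-2}$ depends only on $x$ and $u$.

\begin{prop}\label{common}
Let a pencil of order $N$ be inequivalent to those of types 1 and 2. Then $N\ge5$, and there are coordinates in which every member of order $N$ has the form $H_{X+xY}$ for an admissible triple. They are unique up to a linear change of the forms $u\,dx$, $xu\,dx$, which for $N\ge7$ preserves the line of $u\,dx$.
\end{prop}
\begin{prf}
Take members $H_1,H_2$ and $H_3=H_1+H_2$ of order $N$, with normal coordinates $\tilde x,\tilde u$ chosen for each. We work in those of $H_1$. Call a quantity \emph{additive} if its value for $H_3$ is the sum of its values for $H_1$ and $H_2$. If $h$ is additive and nonzero, $z$ is a vector with $hz$ additive, and $q$ is a quadratic form, then
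\begin{equation}\label{var}
h_{(1)}q(z_{(1)})+h_{(2)}q(z_{(2)})-h_{(3)}q(z_{(3)})=\frac{h_{(1)}h_{(2)}}{h_{(3)}}\,q(z_{(1)}-z_{(2)}).
\end{equation}

\emph{Step 1: the independent variable.} By \eqref{contact}, the leading coefficient $h$ of each $H_i$ has the form $f(x,u,u_1)/(D\tilde x)^{N+1}$. As a function of $u_2$ it is either constant or tends to zero at infinity, and for $H_1$ it is a nonzero constant. By additivity no $\tilde x$ depends on $u_1$. So the changes of coordinates are point transformations, and $h=f(x,u)/(D\tilde x)^{N-1}$.

If $N=1$, then $H_1=D$ and $H_2$ has leading coefficient $f(x,u)$. A point transformation with Jacobian 1 that takes $f$ as the new $x$ makes both quasiconstant. If $N\ge3$, the above argument with $u_1$ in place of $u_2$ shows that $\tilde x=\tilde x(x)$.

\emph{Step 2: the dependent variable.} Put $g=\sqrt h$ and $\psi=\tilde x''/\tilde x'$. Put $b=D\log(\tilde u\tilde x')$ if the normal form is $H_{X+xY}$, and $b=\psi$ otherwise. By the remark after Lemma \ref{J}, each $H_i$ equals
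\begin{equation}\label{fact}
\begin{gathered}
H^0=g\,(D+a_{-n})\cdots(D+a_n)\,g,\\
a_j=jb\quad(|j|<n),\qquad a_{\pm n}=\pm((n-1)b+\psi),
\end{gathered}
\end{equation}
up to an operator of order at most $N-2$ whose coefficient of $D^{N-2}$ depends only on $x,u$. Let $S_0=\sum_{0<j<n}j^2$, $S_1=S_0+n(n-1)$ and $S_2=S_0+(n-1)^2$. Up to a function of $x,u$, the additive quantity $h_{N-2}-\frac12\binom N2D^2h$ equals
\begin{equation}\label{sub}
h\Bigl(2S_1Db+2n\psi'-S_0b^2-((n-1)b+\psi)^2-\tbinom N2(Dg/g)^2\Bigr).
\end{equation}

Put $G=g_u/g$ and $\Lambda=\p b/\p u_1$. Either $\Lambda=0$, or $\Lambda=\tilde u_u/\tilde u$ and $g$ is $\tilde u^{1-n}/\tilde u_u$ times a function of $x$. In both cases $\Lambda_u=-G\Lambda-n\Lambda^2$. The quantity $hG$ is additive, and so is $h\Lambda$, by the coefficient of $u_2$ in \eqref{sub}. From $(h\Lambda)_u$ and the coefficient of $u_1^2$ we see that
\[
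h\,\Lambda(G-n\Lambda)\quad\text{and}\quad h\Bigl(\tbinom N2G^2+2S_1G\Lambda+(2nS_1+S_2)\Lambda^2\Bigr)
\]
are additive. These two quadratic forms have no common nontrivial zero. By \eqref{var}, $G$ and $\Lambda$ are the same for $H_1$ and $H_2$.

If $\Lambda=0$, then every $\tilde u$ is affine in $u$, and for $N\ge5$ the pencil is of type 1. For $N=3$ we get
\[
H_i=gD^3g+(\kappa gu+c)D+D(\kappa gu+c),
\]
with $g=g(x)$, $c=c(x)$ and constant $\kappa$. Unless the pencil is of type 1, we may take $\kappa\ne0$ for $H_1$ and $H_2$. The additivity of $g^2$ and $\kappa g$ then gives a nontrivial algebraic equation with constant coefficients for $g_{(2)}/g_{(1)}$. So all members have the form $\kappa_0D^3+(\kappa_1u+c)D+D(\kappa_1u+c)$. The changes $\tilde x(x)$, $\tilde u=u/\tilde x'^2$ preserve this form, and they bring the member with $\kappa_1=0$ to $D$ or to a multiple of $D^3$. Shifting and rescaling $u$, we obtain a pencil of type 2.

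\emph{Step 3: the remaining functions of $x$.} Let $\Lambda\ne0$. Then $\tilde u=f(x)u$, and $H^0$ is the lowest homogeneous component of $H_i$, hence additive. We have $b=u_1/u+\beta(x)$ and $h=A(x)u^{2-2n}$, where $A'/A=-2n\beta-2\psi$.

Let $n\ge3$. The coefficient of $u_1$ in \eqref{sub} shows that $A(S_2\beta+(n-1)\psi)$ is additive. Since $S_2\ne n(n-1)$, both $A\beta$ and $A\psi$ are additive. Thus the lowest component of $H_1+\lambda H_2$ has the form \eqref{fact} with $A$, $A\beta$, $A\psi$ linear in $\lambda$. By analytic continuation this holds on a disc that does not depend on $\lambda$.

If $A_{(2)}/A_{(1)}$ is not constant, choose $\lambda$ so that $A$ has a simple zero, and put $u=1$. The operator $H^0$ is holomorphic and skew-adjoint, so its exponents at this zero are $0,1,\dots,N-2$ and $n-\frac12$. By \eqref{fact}, five of them form an arithmetic progression with middle term $n-\frac12$. This is impossible.

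So after rescaling $H_2$ the operators $(1-\lambda)H_1+\lambda H_2$ have a common leading coefficient, and $a_j=a_j^0+\lambda a_j^1$. The part of total degree $N$ in $(t,\lambda)$ of the symbol of \eqref{fact} is $h\prod(t+\lambda a_j^1)$. It has degree at most one in $\lambda$, and $a^1_{-j}=-a^1_j$, so all $a_j^1$ vanish. Hence $\beta=\psi=0$ for $H_2$, which means that $\tilde x$ is affine and $f$ is constant.

Let $n=2$. Then $H^0=Lu^{-1}Du^{-1}L$, where $L=\sqrt A\,(D^2+pD+q)$ is a constant multiple of $(f\tilde x')^{-1}D\,\tilde x'^{-1}D\,(f\tilde x')^{-1}$, and $p=A'/2A$. We have
\[
2\int\xi H^0\eta\,dx=\int u^{-2}(L\xi\cdot DL\eta-L\eta\cdot DL\xi)\,dx
\]
for every $u$, so $L\wedge DL$ is additive. Among its components are
\[
A,\quad Ap,\quad Aq,\quad 3Ap^2-(Ap)'-Aq,\quad A(q^2+qp'-pq').
\]
By \eqref{var}, first $p$ and then $q$ are the same for $H_1$ and $H_2$. So $L$ is a multiple of $D^2$, and its kernel $f\tilde x'\spn{1,\tilde x}$ equals $\spn{1,x}$.

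In both cases $\tilde u\,d\tilde x$ and $\tilde x\tilde u\,d\tilde x$ are constant linear combinations of $u\,dx$ and $xu\,dx$. Such a change amounts to a change of the basis $X,Y$, so $x,u$ are normal coordinates for $H_2$. Taking $H_2=H_1$ gives the uniqueness.
\end{prf}

\section{Operators of the admissible triples}\label{s5}
In this section scalar operators act on $\g$-valued functions through $\nabla$. Thus $Dv=Y$, and $\p a=[v,a]$ for constant $a\in\g$. To find the monic operator $J$ of a triple it suffices to find a differential operator of order $N$ that annihilates $v$. We shall use the differential operators
\[
L_c=\p^2D+cD-\tfrac12c',\qquad L_c^\sharp=Du\p^2+Dcu+\tfrac12c'u,
\]
\[
\ell=\p D-xD+1,\qquad \ell^\sharp=D^2+(xD+2)u,
\]
which satisfy
\begin{equation}\label{LL}
\p L_c=F_cD,\quad L_c^\sharp\p=DuF_c,\quad \p\ell=(\p-w)\p D,\quad \ell^\sharp\p=Du\p(\p+w).
\end{equation}
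The reciprocal transforms of $F_c$, of $F_c\p^{-1}\A\p^{-1}F_c$ and of $\p(\p+w)\p^{-1}\A\p^{-1}(\p-w)\p$ are therefore $D^2L_c$, $L_c^\sharp\A L_c$ and $\ell^\sharp\A\ell$. In particular all operators in $\cS_1,\dots,\cS_7$ have differential transforms.

For $N\ge7$, condition (A2) gives a relation
\begin{equation}\label{rel}
[Y,[Y,X]]=\alpha X+\beta Y+\nu[Y,X].
\end{equation}
Let $\lambda_j$ be the eigenvalue of $\ad Y$ on $V_j/V_{j-1}$, $4\le j\le N-3$. Since $V_4/V_3$ is spanned by $[X,[X,Y]]$, we have $\lambda_4=\nu$. Since $B$ is nondegenerate on $V_{n+1}/V_n$, we have $\lambda_{n+1}=0$.

\begin{lem}\label{small}
If $N=5$, then $J=F_c$. If $N=7$, then $J=F_c\p^{-1}F_c-k_1F_c-k_2\p$. Here $\deg c\le2$ and $k_1,k_2\in\C$.
\end{lem}
\begin{prf}
Put $Z=[X,Y]$, so that $uZ=D^2v$. Let $N=5$ and $a,b,a'\in V_2$. The vector $[a,[b,Z]]$ is symmetric in $a,b$ and orthogonal to $V_2$. Its product with $[a',Z]$ is symmetric in $a,b$ and skew in $b,a'$, hence zero. So $[a,[b,Z]]=-q(a,b)Z$ for a symmetric form $q$. With $c=q(v,v)$ we get
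\[
u(\p^2+c)Z=[Y,Z],\qquad \p[Y,Z]=-\tfrac12c'Z,
\]
and therefore $\hat F_cv=0$.

Let $N=7$, so that $\nu=0$. Put $T=[X,Z]-\beta X$, $T_1=[X,T]$, $T_2=[X,T_1]$ and $T_3=[Y,T_1]$. The Jacobi identity gives
\[
[Y,T]=0,\quad T_3=[T,Z],\quad [Y,T_3]=\alpha T_1,\quad [Y,T_2]=2[X,T_3]+\beta T_1 .
\]
By invariance, $B(T_1,Z)=B(T_3,X)=-B(T_2,Y)=-B(T,T)\ne0$, and $\g$ is the orthogonal sum of $\spn{Z,T_1}$ and $W=\spn{X,Y,T,T_2,T_3}$. Pairing the last relation with $T_2$ gives $B([X,T_3],T_2)=0$. So $[X,T_2]$ and $[X,T_3]$ are orthogonal to $W$, and $[X,T_2]=k_1T_1+k_2Z$. Pairing the same relation with $T_1$ shows that $[X,T_3]+\beta T_1$ is orthogonal to $T_1$. It is also orthogonal to $Z$, hence zero.With $c=2\beta w-\alpha w^2$ we now find
\[
L_cv=T,\qquad(\p^2+c-k_1)\p T=k_2Z+T_3/u,\qquad\p T_3=-\tfrac12c'\p T .
\]
Eliminating $T_3$, we obtain $(L_c^\sharp\p L_c-k_1D^2L_c-k_2D^3)v=0$.
\end{prf}

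From now on $N\ge9$. By (A3) we have $\lambda_{j+1}-\lambda_j=\mu$, and hence $\nu=-(n-3)\mu$. Letting \eqref{rel} act from $V_4/V_3$ to $V_5/V_4$, we get $\mu^2=\alpha+\nu\mu$. Therefore
\begin{equation}\label{eig}
\ad Y\text{ has the eigenvalues }\mu\text{ and }-(n-2)\mu\text{ on }V_3/\spn Y .
\end{equation}

\begin{lem}\label{lin}
If $[Y,[Y,X]]=0$, then $J\in\cS_1$.
\end{lem}
\begin{prf}
Put $e_a=\ad_X^{a-1}Y$. Then $V_{a+1}=\spn{X,e_1,\dots,e_a}$ for $a<M$, and $B(e_a,e_b)$ is zero for $a+b\le M$ and nonzero for $a+b=M+1$. So $U=\spn{e_1,\dots,e_M}$ is nondegenerate, and $U^\perp=\spn{X,z}$ with $z$ isotropic. We claim that all components
\begin{equation}\label{comp}
\phi(e_a,e_b,e_c),\qquad\phi(z,e_a,e_b),\qquad\phi(z,X,e_M)
\end{equation}
vanish. Then $z$ is central, $[X,U]\subset U$ and $[Y,U]\subset\spn z$, so $w$ drops out of \eqref{Jinv}.

Give $X,e_a,z$ the weights $1$, $a-\omega$, $M-2\omega$, where $\omega$ is real. Define the excess of a component of $B$ or $\phi$ as its total weight minus $M+1-2\omega$. The nonzero components of $B$, and those of $\phi$ not listed in \eqref{comp}, have nonnegative excess. The part of $B$ of excess zero is nondegenerate. The components \eqref{comp} have the excesses
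\[
a+b+c-M-1-\omega,\qquad a+b-1-2\omega,\qquad M-\omega .
\]
For $\omega=2$ those of negative excess vanish. For the second kind this follows from $[e_1,e_2]=[e_1,e_3]=0$. For the first kind, invariance under $\ad X$ reduces the question to $a=1$, $3\le b<c$, $b+c\le M+1$. There $[Y,e_b]\in V_b$, because all $\lambda_j$ vanish, and $V_b\perp e_c$.

If the claim fails, increase $\omega$ until a nonzero component \eqref{comp} first has excess zero. The parts of $B$ and $\phi$ of excess zero define the associated graded Lie algebra. It is generated by $X,Y$ and still violates the claim. We work in this algebra for the rest of the proof.

It is solvable. Indeed, on a simple quotient $\ad X$ would be nonzero and nilpotent, with a Jordan block of codimension at most two. By the Jacobson--Morozov theorem there is also a block of size three, so the quotient would be $\fsl_2$. But in $\fsl_2$ the relation $[Y,[Y,X]]=0$ makes $\spn{X,Y}$ a subalgebra. Consequently $\ad e_a$ is nilpotent for $a\ge2$.

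Let $k\ge2$ be minimal with $P=[e_k,e_{k+1}]\ne0$. Since $B(X,P)=B(e_{k+1},e_{k+1})$, we have $k\le n-1$. By \eqref{first}, $[Y,P]=0$. If $k<n-1$, then $P\perp X$, so by homogeneity $P=c_0X+c_1e_r$ with $r=2k+1-\omega<2k$. From $[Y,P]=0$ we get $c_0=0$. Then $\omega$ is an integer and $[e_\omega,e_r]=\pm c_1e_r$, contrary to nilpotency.

So $M=2k+1$. By \eqref{first}, $B(P,e_c)=\pm\phi(e_1,e_{2k},e_c)=0$ for $c\le2k$. Evaluating $\phi(e_1,e_{2k},e_M)$ in two ways gives $B(P,e_M)=kB(P,e_M)$. Thus $P\in U^\perp$, and $[X,P]$ is a multiple of $e_1$. This multiple is zero, because $[e_1,e_M]=\pm k[X,P]$ and $\ad e_M$ is nilpotent. Hence $P$ is central. Being a commutator it is isotropic, so it is a multiple of $z$. Now \eqref{first} gives $\phi(e_1,U,U)=0$, and invariance under $\ad X$ gives $\phi(U,U,U)=0$. All components \eqref{comp} vanish, a contradiction.
\end{prf}

An affine change of $w$ rescales $Y$ and adds a multiple of $Y$ to $X$. Below we write $p_i=\ad_e^ip$ and $U=\spn{p_0,p_1,\dots}$.

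\begin{lem}\label{cases}
If $[Y,[Y,X]]\ne0$, then after an affine change of $w$ we have $X=e+p$, and one of the following holds:
\begin{enumerate}
\item[\rm(I)] $[Y,e]=e$ and $[Y,p]=-sp$, where $s=n-2$;
\item[\rm(II)] $e,h,f=Y$ is an $\fsl_2$-triple with span $\fs$, and $p$ is a lowest weight vector of weight $-m$, where $m=2s$ with $s=n-3$, or else $m=1$ and $N=11$.
\end{enumerate}
Unless $m=1$, we have $V_{n+1}=V_n+\spn{p_s}$, and $V_n$ is spanned by $p_0,\dots,p_{s-1}$ together with $Y,e$ in case {\rm(I)} and with $\fs$ in case {\rm(II)}. If $m=1$, then $V_5=\fs+U$.
\end{lem}
\begin{prf}
If $\mu\ne0$, rescale $Y$ so that $\mu=1$, and decompose $X$ into eigenvectors by \eqref{eig}. This gives (I). By (A3), $p$ preserves $V_j$ for $4\le j\le N-4$, and the description of the flag follows.

If $\mu=0$, we may assume that $[Y,[Y,X]]=-2Y$. Then $\ad Y$ is nilpotent, and by Morozov's lemma \cite[Ch.~III, \S11]{Ja} the elements $h=[X,Y]$ and $f=Y$ extend to an $\fsl_2$-triple. The vector $p=X-e$ commutes with $f$. It does not lie in $\fs$, because $X,Y$ generate $\g$. By (A3), $h$ preserves $V_4$, so $V_4=\fs\oplus\spn p$. After shifting $w$ we may assume that $p$ has a weight $-m$.

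By (A3), $V_{4+i}=\fs+\spn{p_0,\dots,p_i}$ for $i\le\min(m,n-3)$. If $m\ge n-3$, then $p_{n-3}$ is not isotropic. So its weight is zero and $m=2(n-3)$.

Let $m\le n-4$. By (A3) the space $V_{m+5}$ equals $V_{m+4}+[U,U]$, so it is $\fs\oplus U\oplus\spn z$ with $z$ invariant. The coefficient of $z$ in the bracket is a nonzero invariant skew form on $U$, so $m$ is odd. If $m\ge3$, then for each $a\in U$ there are $a',a''\in U$, skew-orthogonal to $a$, with $[a',a'']\equiv z$ modulo $V_{m+4}$. The Jacobi identity gives $[a,z]\in V_{m+5}$. So $V_{m+5}$ is a proper subalgebra containing $X,Y$, which is impossible.

Hence $m=1$ and $n\ge5$. If $n\ge6$, then (A3) gives $V_8=V_6+[U,z]$ and $[p,[p,z]]\in V_8$. The formula $aa'\mapsto[a,[a',z]]$ defines an equivariant map $S^2U\to\g/V_8$. It annihilates $p^2$, so it is zero. Then $V_8$ is stable under $X$ and $Y$, which is again impossible.
\end{prf}

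\begin{prop}\label{ops}
In the situation of Lemma \ref{cases} the following hold.
\begin{enumerate}
\item[i)] In case {\rm(I)} with $s=2$ we have $J\in\cS_5$. In case {\rm(II)} with $m=2,1,4$ we have $J\in\cS_4,\cS_6,\cS_7$ respectively.
\item[ii)] Let $s\ge3$. Either $J$ is determined by the case and by $s$, or $s\in\{3,5\}$ and $J$ is determined by the case, by $s$ and by a number $\varepsilon$ for which
\[
R(0,t)=t^{M-2s-2}(t^{s+1}-\varepsilon)(t^{s+1}+C_s\varepsilon),\qquad C_3=4,\quad C_5=27.
\]
\item[iii)] In case {\rm(II)} with $m\ne2$, the polynomial $R$ is divisible by $t^2-4w$.
\end{enumerate}
\end{prop}
\begin{prf}
Write $L=L_{-4w}$. A direct computation gives
\begin{equation}\label{Lp}
\ell v=(s+1)p\ \text{ in case (I)},\qquad Lv=(m+2)p\ \text{ in case (II)}.
\end{equation}
We leave $m=1$ to the end. In the other cases $U$ is nondegenerate of dimension $2s+1$, and we put $\fd=U^\perp$. In case (II), $\fs$ is an isotropic subspace of $\fd$, so $\fd$ is a sum of two adjoint $\fs$-modules.

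Let $m=2$. Then $\g=\fsl_2\otimes\C^3$ as a module, and by equivariance $\ad p=\ad f\otimes\tau$ for an operator $\tau$ on $\C^3$. The vectors $f_k=\tau^kf$ satisfy $Ef_k=4\p f_{k+1}$. By \eqref{LL} and \eqref{Lp}, the transform of $\p(\p^{-1}E)^k$ takes $v$ to $4^kD^2f_k$ for $k\le3$. Hence
\begin{equation}\label{kdv}
J=\p\,P(\p^{-1}E),\qquad P(t)=\det(t-4\tau).
\end{equation}

Let $s\ge2$. We show that $\fd$ is a subalgebra and describe its action on $U$.

In case (I), $\ad Y$ is semisimple, because $\g$ is generated by eigenvectors. By Lemma \ref{cases} and duality its weights on $\fd$ are $1,0,0,-1$, and $Y,e\in\fd$. The $\fd$-component $f^\sharp$ of $[p,p_{2s-1}]$ has weight $-1$ and pairs nontrivially with $e$. So $\fd=\spn{e,Y,z,f^\sharp}$, where $z=[e,f^\sharp]$, and $[z,e]=\kappa e$ for some $\kappa$. The element $z-\kappa Y$ commutes with $Y$ and $e$, so it acts on $U$ by a scalar. The scalar is zero since $U$ is nondegenerate. Thus $z-\kappa Y$ is central and $\fd$ is a subalgebra. Also $[f^\sharp,p]=0$ by weight.

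In case (II), let $\fs'$ be a submodule complementary to $\fs$ in $\fd$. Then $[\fs',\fs']$ is a quotient of the adjoint module $\Lambda^2\fs'$, so it lies in $\fd$, and $\fd$ is a subalgebra. The adjoint module occurs once in $U\otimes U$. So the $\fd$-component of $[U,U]$ is the image of an equivariant map $a\mapsto a^\sharp$ from $\fs$, and $a^\sharp$ acts on $U$ as $\kappa a$ for some $\kappa$. We normalize the map so that $f^\sharp$ is the $\fd$-component of $[p,p_{2s-1}]$.

In both cases the centralizer $\fc$ of $U$ in $\fd$ is an ideal of $\g$. So is $\fq=\fc^\perp=\fk\oplus U$, where $\fk=\fq\cap\fd$. If $\kappa=0$, then $\fk=\fc$. Lemma \ref{abel}, applied to $\fq/\fc$ with $\sigma=\ad e$ and $\omega=s+1$, then gives $[U,U]\subset\fd$. The same inclusion holds for $s=2$ and any $\kappa$, because the five-dimensional irreducible $\fsl_2$-module has no invariant 3-form.

Assume that $[U,U]\subset\fd$. By weights $[p,p_i]=0$ for $i<2s-1$, and by \eqref{first} $[p,p_{2s}]=s[e,f^\sharp]$. Let $\A$ be the monic operator of order $2s+1$ that annihilates $p$ for the connection $\p+\ad(e+wY)$ on $U$. In case (I) it is $(\p-sw)\cdots(\p+sw)$, and in case (II) with $s=2$ it is $\A_{KK}$. For the full connection we obtain
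\begin{align}
&\A p=(s+1)\,\p f^\sharp,&&\p(\p+w)f^\sharp=\kappa\,\p Y&&\text{in case (I)},\label{eI}\\
&\A p=(\tfrac m2+1)\,\p f^\sharp,&&Ef^\sharp=(m+2)\kappa\,\p p=\kappa EY&&\text{in case (II)}.\label{eII}
\end{align}
Together with \eqref{LL} and \eqref{Lp} these relations give, respectively,
\begin{equation}\label{JJ}
\begin{split}
J&=\p(\p+w)\p^{-1}\A\p^{-1}(\p-w)\p-(s+1)^2\kappa\,\p,\\
J&=E\p^{-1}\A\p^{-1}E-\tfrac12(m+2)^2\kappa E .
\end{split}
\end{equation}
This settles $s=2$, and also $s\ge3$ with $\kappa=0$.

Let $s\ge3$ and $\kappa\ne0$. Then $\fk\cong\fsl_2$ and $\g=\fq\oplus\fc$. The only candidates for proper ideals of $\fq$ are $\fk$ and its orthogonal complement $U$, and $\fk$ is not an ideal. So $\fq$ is simple. Its zero weight space has dimension two, so it is of type $B_2$ with $s=3$ or of type $G_2$ with $s=5$. The subalgebra $\fk$ is principal and $p$ is a lowest root vector. The form on $\fc$ is fixed by the isotropy of $Y$ or of $\fs$. Thus the only parameter of the triple is the scale of $p$.

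The $\fq$-component of $X$ is a cyclic element, so it is semisimple \cite{Ko}. It is isotropic for the Killing form. Hence the values of the roots on it are proportional to the roots themselves, viewed as points of the complex plane. This gives the formula in ii), with $\varepsilon$ a nonzero linear function of $p$. In case (II) with $s\ge2$, the vector $v$ acts on the adjoint module $\fc$ as $e+wf$, which gives iii).

Finally let $m=1$. Since $V_5=\fs+U$ is maximal isotropic, $\g$ consists of two adjoint modules, two doublets and the invariant line spanned by $z=[p,p_1]$. The symmetric expression $[a,[a',z]]$ defines an equivariant map $\sharp$ from $S^2U\cong\fs$ to $\g$, with $f^\sharp=[p,[p,z]]$. The space $[\fs^\sharp,U]$ consists of doublets and is orthogonal to $U$, so it lies in $U$. Thus $a^\sharp$ acts on $U$ as $\kappa a$. Now
\[
(\p^2-w)p=z,\qquad\p z=[p,z],\qquad(\p^2-w)[p,z]=\tfrac32\p f^\sharp .
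\]
So \eqref{eII} and the second formula of \eqref{JJ} hold with $\A=\A_{SK}$. This proves i) and iii) for $m=1$.
\end{prf}

\section{Classification of the pencils}\label{s6}
\begin{thm}\label{main}
Every pencil of scalar Hamiltonian differential operators is, near a generic point, equivalent to a pencil of type 1, 2 or 3. Conversely, the reciprocal transform of every element of $\cS_1,\dots,\cS_7$ is a Hamiltonian differential operator.
\end{thm}
\begin{prf}
By Proposition \ref{common} and Lemma \ref{J}, we may assume that the pencil is spanned by the transforms of $J_\lambda=J+\lambda K$, $\lambda\in\C$. Here $K\ne0$ and each $J_\lambda$ is the monic operator of an admissible triple. The polynomials $R_\lambda(w,t)$ are linear in $\lambda$. It suffices to bring two of the $J_\lambda$ into the same space $\cS_i$ by a common affine change of $w$.

If $N=5$, all $J_\lambda$ lie in $\cS_2$. If $N=7$, absorb $k_1$ into $c$ in Lemma \ref{small}. Then $R_\lambda=t((t^2+c_\lambda)^2-k_\lambda)$, so $c_\lambda$ and $c_\lambda^2-k_\lambda$ are linear in $\lambda$. Hence $c_\lambda-c_0$ does not depend on $w$, and all $J_\lambda$ lie in $\spn{\p,F_{c_0},F_{c_0}\p^{-1}F_{c_0}}$. An affine change of $w$ takes this space into $\cS_1$, $\cS_4$ or $\cS_3$, according as $c_0$ is constant, linear or quadratic.

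Let $N\ge9$. We restrict $\lambda$ to an infinite set on which the same case of Lemmas \ref{lin} and \ref{cases} occurs, with the same $m$. In the case of Lemma \ref{lin} we are done. Otherwise let $\tilde w=a_\lambda w+b_\lambda$ be the variable provided by Lemma \ref{cases}.

In case (I) the coefficient of $t^{M-2}$ in $R_\lambda$ is $-\frac12\tilde w^2\tr(\ad Y)^2$, and the coefficient of $w^4t^{M-4}$ is a fixed nonzero multiple of $a_\lambda^4$. So $a_\lambda^2$, $a_\lambda^4$, $a_\lambda b_\lambda$ and $b_\lambda^2$ are linear in $\lambda$. It follows that $\tilde w$ is independent of $\lambda$ up to sign.

In case (II) with $m=2$, formula \eqref{kdv} shows that $a_\lambda$ and $a_\lambda^2$ are linear, so $a_\lambda$ is constant. Since $\cS_4$ is stable under shifts of $w$, we are done.

In case (II) with $m\ne2$ we have $\tr(\ad v)^2=C\tilde w$, where the constant $C>8$ is determined by the $\fs$-module $\g$. So $\tilde w$ is linear in $\lambda$, and by Proposition \ref{ops} the polynomial $t^2-4\tilde w$ divides $R_\lambda$ in $\C[\lambda,w,t]$. If $\tilde w$ depended on $\lambda$, the quotient would not. But the sum of the squares of the roots of the quotient is $(C-8)\tilde w$. Hence $\tilde w$ is independent of $\lambda$.

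We may thus assume that $\tilde w=w$ for infinitely many $\lambda$. If $s=2$ or $m=1$, Proposition \ref{ops} puts these $J_\lambda$ into one of $\cS_5,\cS_6,\cS_7$. If $s\ge3$, the first alternative in part ii) of that proposition occurs for at most one $\lambda$. For the others both $(C_s-1)\varepsilon$ and $C_s\varepsilon^2$ are linear in $\lambda$. Then $\varepsilon$ and $J_\lambda$ are constant, contrary to $K\ne0$. This proves the first assertion.

The converse for $\cS_1$ is proved in \cite{DKW}. For the other spaces we use the following triples. The form $B$ on each simple summand is a multiple of the trace form.
\begin{enumerate}
\item[$\cS_2$:] $\g=\fsl_2\oplus\C^2$. The $\fsl_2$-components of $X,Y$ span a nondegenerate plane, and their central components have the opposite Gram matrix.
\item[$\cS_3$:] $\g=\fsl_2\oplus\fsl_2\oplus\C$, $X=(e+t_1f,e+t_2f,0)$ and $Y=(h/2,h/2,1)$, with $t_1,t_2$ distinct and nonzero. The form is chosen so that $X$ and $Y$ are isotropic.
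\item[$\cS_4$:] $\g=\fsl_2\otimes\C[\tau]/(\text{cubic})$, $X=e+\tau f$ and $Y=f$. The form is the coefficient of $\tau^2$ in the trace form.
\item[$\cS_5$:] $\g=\fsl_3\oplus\C$, $X=e+p$ and $Y=(h/2,1)$, where $e,h$ belong to a principal triple and $p$ is a lowest root vector. The form makes $Y$ isotropic.
\item[$\cS_6$:] $\g=\fsl_3\oplus\fsl_2$ with $\fs$ diagonal and isotropic, $X=e+p$ and $Y=f$. In matrix units, $e,f$ project to $E_{12},E_{21}$, and $p$ is a nonzero multiple of $E_{23}+E_{31}$.
\item[$\cS_7$:] The same, except that $\fs$ projects to a principal subalgebra of $\fsl_3$ and $p$ is a lowest root vector.
\end{enumerate}
In each case the spaces $V_j$, $j\le n+1$, are those described in Sec.~\ref{s5}. They satisfy $\dim V_j=j$ and $V_{n+1}=V_n^\perp$, which implies \eqref{iso}. So $H_v$ is Hamiltonian by Lemma \ref{conv}, and the computations of Sec.~\ref{s5} apply.

For $\cS_2$ we obtain every $F_c$ for which the quadratic form $c=-\frac12\tr(\ad v)^2$ is nondegenerate. For $\cS_3$ we obtain $R=t(t^2-w^2-4t_1)(t^2-w^2-4t_2)$, and for $\cS_4$ an arbitrary monic cubic in \eqref{kdv}. In the last three cases $\kappa\ne0$ in \eqref{JJ}, because $\ad X$ is not nilpotent, and rescaling $p$ gives all nonzero values of $\kappa$. The multiples of these operators are dense in the respective spaces, and the Jacobi identity is a closed condition.
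\end{prf}

Proposition \ref{common} also settles the equivalence problem for type 3. Two such pencils of order at least five are equivalent exactly when they are related by a linear change of $y$ and $\hat\Phi$. This leads to the following consequence.

\begin{cor}
A pencil whose coefficients do not depend on $x$ is equivalent to a pencil of type 1 or 2, to the transform of a plane in $\cS_1$, or to
\begin{equation}\label{extra}
\spn{D^3-D,\ (D^2-1)\,u^{-1}Du^{-1}(D^2-1)} .
\end{equation}
\end{cor}
\begin{prf}
We may assume that the pencil is of type 3 and of order $N\ge5$. In normal coordinates the translations become a nontrivial one-parameter group of linear changes of $y,\hat\Phi$ that fixes every member.

Let $N\ge7$. The changes are $w\mapsto aw+b$, $y\mapsto ky$, and they multiply the leading coefficient of an operator $J$ of order $l$ by $a^2k^{l+1}$. The pencil has members of two different orders, so $a=k=1$. Then $R$ does not depend on $w$, which leaves only $\cS_1$.

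Let $N=5$. A linear change multiplies the transform of $\p^3$ by the square of its determinant, so the group lies in $SL_2$. It fixes only one line of quadratic forms $c$. Hence the pencil is the transform of $\spn{F_0,F_c}$, where we may take $c=1$ or $c=w$. In the second case the substitution $x\mapsto e^{2x}$, $u\mapsto e^{-3x}u$ gives \eqref{extra}.
\end{prf}

\section{Conclusion}
We have classified the compatible pairs of scalar Hamiltonian differential operators in all orders. A pencil of order greater than 11 is equivalent to a quasiconstant one or to the reciprocal transform of a pencil with constant coefficients. The spaces $\cS_6$ and $\cS_7$ show that the bound 11 is sharp.

The transformation \eqref{recip} acts on the flows as well. Variations at fixed $x$ and at fixed $y$ are related by $\delta u=-D(u\,\delta w)$. So for a functional $\mathcal F$ whose density does not involve $y$, the equation $w_t=J\,\delta\mathcal F/\delta w$ becomes
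\[
u_t=-\hat J\,\frac{\delta\mathcal F}{\delta u}.
\]
In particular the Fordy--Gibbons, Sawada--Kotera and Kaup--Kupershmidt hierarchies, whose second Hamiltonian operators are nonlocal, acquire two local Hamiltonian operators in the variables $x,u$.

Our results are local and complex analytic, and we have not considered real forms or singular points. Nor do they cover pencils that remain nonlocal in all such coordinates. It would be interesting to know whether the method of Sec.~\ref{s2} extends to rational Hamiltonian operators, where the Krichever--Novikov hierarchy should also appear.

\end{document}
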